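# Uniqueness of algebra norm on the algebra of compact operators on a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that ZFC cannot decide whether every homomorphism from the algebra $\mathscr K(X)$ of compact operators into a Banach algebra is continuous whenever the Banach space $X$ has the bounded approximation property. Equivalently, ZFC cannot decide whether all these algebras have a unique algebra norm. More precisely:

- continuity holds for every such $X$ in Woodin's model for Kaplansky's problem;
- under the Continuum Hypothesis, it fails for a uniformly convex space with an unconditional basis;
- it holds in ZFC when the finite-dimensional pieces of $X\oplus X$ factor uniformly through $X$, and in particular for every $\mathscr L_p$-space.

It follows that the algebra of bounded operators on the Argyros–Haydon space has a unique algebra norm, which answers a question of Arnott and Laustsen. For another space with the scalar-plus-compact property, the same question is undecidable.

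## 1. Introduction and statement of main results

A Banach algebra has a *unique algebra norm* if all submultiplicative norms on it, complete or not, are equivalent. For a Banach space $X$, write $\mathscr F(X)\subseteq\mathscr K(X)\subseteq\mathscr B(X)$ for the algebras of finite-rank, compact and bounded operators. Eidelheit's method shows that every algebra norm on $\mathscr K(X)$ or $\mathscr B(X)$ dominates a multiple of the operator norm. For these two algebras, uniqueness of the norm therefore amounts to continuity of all homomorphisms into Banach algebras.

The following results form the background to this paper.

1. Johnson [Jo] proved in 1967 that all homomorphisms from $\mathscr B(X)$ are continuous if $X\cong X\oplus X$. The same holds for $\mathscr K(X)$ if, in addition, $X$ has the bounded approximation property (BAP). His method and Willis' extension of it [Wi] use infinitely many orthogonal projections of infinite rank, so they do not apply to indecomposable spaces.
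2. Read [Re] found a discontinuous homomorphism from an algebra $\mathscr B(X)$. Dales, Loy and Willis [DLW] found another, assuming the Continuum Hypothesis (CH). Both vanish on $\mathscr K(X)$.
3. Dales and Jarchow [DJ] obtained discontinuous homomorphisms from the approximable operators on Pisier's space, which fails the approximation property.
4. Arnott and Laustsen [AL] proved that all quotients of $\mathscr B(X)$ have a unique algebra norm for several spaces whose closed operator ideals are classified. They left the question open for the space $X_{\rm AH}$ of Argyros and Haydon [AH] and its variants in [Ta, KL]; see [AL, Remark 2.17]. Since $\mathscr B(X_{\rm AH})$ is the unitization of $\mathscr K(X_{\rm AH})$, this is a question about compact operators.

It is thus natural to ask whether Johnson's theorem on $\mathscr K(X)$ needs any hypothesis beyond the BAP. To our knowledge this has remained open, even for spaces with an unconditional basis. We prove that it is undecidable, and we give a local hypothesis which suffices in ZFC.

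Call $X$ *locally Cartesian* if there is a constant $C\ge1$ such that, for every finite-dimensional subspace $F$ of $X$, there are $A_1,A_2,B_1,B_2\in\mathscr F(X)$ of norm at most $C$ with
$$B_1A_1x=B_2A_2x=x\qquad\text{and}\qquad B_1A_2x=B_2A_1x=0\qquad(x\in F).$$

**Theorem 1.1.**

(i) *Let $X$ be locally Cartesian, for instance an $\mathscr L_p$-space with $1\le p\le\infty$. Then every homomorphism from $\mathscr K(X)$ into a Banach algebra is continuous.*

(ii) *Suppose that $\mathscr K(X)$ admits a discontinuous homomorphism for some Banach space $X$ with the BAP. Then Woodin's condition holds.*

(iii) *There is a uniformly convex Banach space $Z$ with a $1$-unconditional basis such that, under CH, $\mathscr K(Z)$ admits a discontinuous homomorphism into a commutative Banach algebra.*

*Consequently, if ZFC is consistent, the statement "$\mathscr K(X)$ has a unique algebra norm for every Banach space $X$ with the BAP" is independent of ZFC. So is its special case $X=Z$.*

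Woodin's condition is the combinatorial statement through which Kaplansky's problem on homomorphisms from $C(\Omega)$ was shown to be undecidable; see Definition 2.3. For the algebra of all operators we obtain the following.

**Corollary 1.2.**

(i) *Suppose that $X$ is locally Cartesian, or that $X$ has the BAP and Woodin's condition fails. Then all homomorphisms from $\mathscr B(X)$ are continuous if and only if all homomorphisms from $\mathscr B(X)/\mathscr K(X)$ are continuous.*

(ii) *Let $X$ be an $\mathscr L_\infty$-space with finite-dimensional Calkin algebra, such as $X_{\rm AH}$, a space of Tarbard from [Ta], or the space of Kania and Laustsen [KL]. Then $\mathscr B(X)$ and all its quotients by closed ideals have a unique algebra norm.*

(iii) *There is a Banach space $X$ with the scalar-plus-compact property for which the statement "$\mathscr B(X)$ has a unique algebra norm" is independent of ZFC.*

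Part (i) applies to the $\mathscr L_\infty$-spaces with Calkin algebra $C(\Omega)$ constructed in [MPZ, Mo]. It supplies the passage from the Calkin algebra to $\mathscr B(X)$ on which the consistency statement for these spaces in [AL, Remark 2.17] depends.

The paper is organized as follows. Section 2 reduces Theorem 1.1 to a problem about homomorphisms that vanish on $\mathscr F(X)$. Section 3 gives a rule for multiplying lacunary series of operators under such homomorphisms. We use it in Sections 4 and 5 to prove parts (i) and (ii). Section 6 contains a random construction of finite-dimensional spaces, which Section 7 uses to prove part (iii). Corollary 1.2 is proved in Section 8.

## 2. Preliminaries, including a skeleton proof of Theorem 1.1

Scalars are complex; the real versions of our results follow by complexification. The letter $X$ denotes an infinite-dimensional Banach space. A homomorphism is a linear, multiplicative map into a Banach algebra. For $f\in X^*$ and $x\in X$, we write $f\otimes x$ for the operator $z\mapsto f(z)x$. By taking a normalized basic sequence and extending its coordinate functionals, we see that $X$ has an infinite bounded biorthogonal system.

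We use the BAP in the following equivalent form: there is $C\ge1$ such that every finite-dimensional subspace of $X$ is fixed pointwise by some $R\in\mathscr F(X)$ with $\|R\|\le C$. In this case $\mathscr F(X)$ is dense in $\mathscr K(X)$, and $\mathscr K(X)$ has a bounded left approximate identity. Locally Cartesian spaces clearly have the BAP.

The *separating space* of a homomorphism $\varphi$ is the closed subspace
$$\mathfrak S(\varphi)=\{\lim_n\varphi(T_n): T_n\to0\text{ and the limit exists}\}.$$
For a bounded operator $L$ defined on the codomain, $L\varphi$ is continuous if and only if $L$ vanishes on $\mathfrak S(\varphi)$; see [D2, §5.2].

**Definition 2.1.** A homomorphism from $\mathscr K(X)$ is *singular* if it vanishes on $\mathscr F(X)$.

**Proposition 2.2.** *The following are equivalent for a Banach space $X$ with the BAP:*

(a) *$\mathscr K(X)$ has a unique algebra norm;*

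(b) *every homomorphism from $\mathscr K(X)$ is continuous;*

(c) *every singular homomorphism from $\mathscr K(X)$ is zero.*

*Proof.* Every algebra norm on a subalgebra of $\mathscr B(X)$ containing $\mathscr F(X)$ dominates a multiple of the operator norm [D2, Theorem 5.1.14]. Moreover, $T\mapsto\|T\|+\|\varphi(T)\|$ is an algebra norm for every homomorphism $\varphi$. Hence (a) and (b) are equivalent. By density, (b) implies (c).

Assume (c), and let $\varphi$ be a homomorphism from $\mathscr K(X)$. We first show that $f\mapsto\varphi(f\otimes y)$ is continuous on $X^*$ for each $y\in X$. If not, take a bounded biorthogonal system $(x_j,x_j^*)$ and choose $f_j\in X^*$ with
$$\|f_j\|\le2^{-j}\qquad\text{and}\qquad\|\varphi(f_j\otimes y)\|>j\|\varphi(x_j^*\otimes y)\|.$$
The compact operator $W=\sum_jf_j\otimes x_j$ satisfies $(x_j^*\otimes y)W=f_j\otimes y$. Thus $\|\varphi(W)\|>j$ for all $j$, which is absurd.

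Since $(f\otimes y)S=S^*f\otimes y$, it follows that $\varphi(T)\mathfrak S(\varphi)=\{0\}$ for $T\in\mathscr F(X)$. Left multiplication by $\varphi(T)$ on $\mathfrak S(\varphi)$ therefore defines a singular homomorphism into $\mathscr B(\mathfrak S(\varphi))$. It is zero by (c), so $S\mapsto\varphi(TS)$ is continuous for every $T\in\mathscr K(X)$.

By Cohen's factorization theorem [D2, §2.9], every null sequence in $\mathscr K(X)$ has the form $(TS_n)$ with $T,S_n\in\mathscr K(X)$ and $S_n\to0$. Hence $\varphi$ is continuous. $\square$

For $a,b\in\mathbb N^{\mathbb N}$, write $a<^*b$ if $a(k)<b(k)$ for all large $k$.

**Definition 2.3.** *Woodin's condition* asserts that, for some free ultrafilter $\mathcal U$ on $\mathbb N$, there is a strictly increasing map from the linearly ordered set $\prod_n\{1,\dots,n\}/\mathcal U$ into $(\mathbb N^{\mathbb N},<^*)$.

The condition in [DW, Chapter 3] allows any unbounded increasing function in place of $n\mapsto n$. It is therefore implied by the one above. We require two classical theorems.

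**Theorem 2.4** (Woodin; see [DW, Chapters 3, 6 and 8]). *If ZFC is consistent, then so is ZFC together with the negation of Woodin's condition.*

**Theorem 2.5** (Dales [D1], Esterle [Es]; see [D2, §5.7]). *Assume CH. Every non-maximal prime ideal of $\ell_\infty$ is the kernel of a homomorphism from $\ell_\infty$ into a commutative Banach algebra.*

*Skeleton proof of Theorem 1.1.* By Proposition 2.2, parts (i) and (ii) follow once we show that a non-zero singular homomorphism cannot exist when $X$ is locally Cartesian, and that it yields Woodin's condition when $X$ has the BAP. We do this in Sections 4 and 5. For (iii), we construct $Z$ so that taking the diagonal of an operator is multiplicative modulo a non-maximal prime ideal of $\ell_\infty$, and then apply Theorem 2.5. The final clause follows from (ii), (iii), Theorem 2.4 and the consistency of CH. $\square$

## 3. A multiplication rule for lacunary series

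Throughout this section, $\pi$ is a singular homomorphism from $\mathscr K(X)$. We begin with a simple form of the boundedness principle of Bade and Curtis [BC].

**Lemma 3.1.** *Let $V_j,S_j\in\mathscr K(X)$ for $j\in\mathbb N$. Suppose that for every scalar sequence $(c_j)$ there is $W\in\mathscr K(X)$ such that $\pi(V_jW)=c_j\pi(S_j)$ for all $j$. Then $\pi(S_j)=0$ for some $j$.*

*Proof.* Otherwise the choice $c_j=j(1+\|\pi(V_j)\|)/\|\pi(S_j)\|$ gives $\|\pi(W)\|\ge j$ for all $j$. $\square$

**Lemma 3.2.** *If $T=\sum_iF_i$, where each $F_i$ has rank at most one and $\sum_i\|F_i\|^{1/2}<\infty$, then $\pi(T)=0$.*

*Proof.* Write $F_i=\lambda_i^2f_i\otimes y_i$ with $\|f_i\|=\|y_i\|=1$, $\lambda_i\ge0$ and $\sum_i\lambda_i<\infty$. Take a bounded biorthogonal system $(x_{ij},x_{ij}^*)$ indexed by $\mathbb N^2$, and set $V_j=\sum_i\lambda_ix_{ij}^*\otimes y_i$. Given $(c_j)$, choose $N_j$ with $|c_j|\sum_{i\ge N_j}\lambda_i\le2^{-j}$, and set
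$$W=\sum_jc_j\sum_{i\ge N_j}\lambda_if_i\otimes x_{ij}.$$
Then $V_jW=c_j\sum_{i\ge N_j}F_i$, which differs from $c_jT$ by a finite-rank operator. Apply Lemma 3.1 with $S_j=T$. $\square$

The next lemma takes the place of the orthogonal projections in Johnson's argument. It says that, as far as $\pi$ is concerned, different terms of lacunary series are automatically orthogonal.

**Lemma 3.3.** *Let $(r_n)$ be a sequence in $\mathbb N$, and set*
$$\delta_n=4^{-n}(1+r_1+\dots+r_{n-1})^{-2}.\tag{3.1}$$
*Suppose that $V_n,W_n\in\mathscr F(X)$ have rank at most $r_n$ and norm $O(\delta_n)$. Then*
$$\pi\Big(\sum_nV_n\Big)\,\pi\Big(\sum_nW_n\Big)=\pi\Big(\sum_nV_nW_n\Big).$$

*Proof.* We have $(\sum_nV_n)(\sum_nW_n)-\sum_nV_nW_n=\sum_n\Gamma_n$, where
$$\Gamma_n=V_n\sum_{m<n}W_m+\Big(\sum_{m<n}V_m\Big)W_n.$$
The operator $\Gamma_n$ has norm $O(\delta_n)$ and rank at most $\rho_n=2(r_1+\dots+r_{n-1})$. Using an Auerbach basis of its range, we can write it as a sum of at most $\rho_n$ rank-one operators, each of norm at most $\|\Gamma_n\|$. Since $\sum_n\rho_n\delta_n^{1/2}<\infty$, Lemma 3.2 gives $\pi(\sum_n\Gamma_n)=0$. $\square$

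**Lemma 3.4.** *Suppose that $X$ has the BAP and $\pi\ne0$. Let $\eta$ assign a positive number to each finite, possibly empty, sequence in $\mathscr F(X)$. Then there are $T_n\in\mathscr F(X)$ such that*
$$\|T_n\|\le\eta(T_1,\dots,T_{n-1})\quad(n\in\mathbb N),\qquad\sum_n\|T_n\|<\infty,\qquad\pi\Big(\sum_nT_n\Big)\ne0.$$

*Proof.* Take $T$ with $\pi(T)\ne0$. We choose $F_0,F_1,\ldots\in\mathscr F(X)$ recursively and write $D_k=F_k-F_{k-1}$. For $k\ge1$, let $\eta_k$ be the minimum of $2^{-k}$ and the value of $\eta$ at the sequence $(D_i:1\le i<k,\ i\equiv k\bmod2)$. Put $\eta_0=1$.

The number $\eta_k$ depends only on the $F_i$ with $i\le k-2$. We can therefore choose $F_k$ with $\|T-F_k\|\le\frac12\min\{\eta_k,\eta_{k+1}\}$. Then $\|D_k\|\le\eta_k$ and
$$T=F_0+\sum_nD_{2n-1}+\sum_nD_{2n}.$$
One of the sequences $(D_{2n-1})$ and $(D_{2n})$ has the required properties. $\square$

## 4. The proof of Theorem 1.1(i)

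**Example 4.1.** Every infinite-dimensional $\mathscr L_p$-space $X$ is locally Cartesian. Indeed, by [LR, Theorem III] there is $\lambda$ such that each finite-dimensional subspace $F$ lies in a $\lambda$-complemented subspace $G$ which is $\lambda$-isomorphic to some $\ell_p^d$. Take a second such subspace $G'$, of dimension at least $2d$. It contains a uniformly complemented copy of $G\oplus G$. The two coordinate embeddings, preceded by the projection onto $G$, serve as $A_1,A_2$. The two coordinate projections, preceded by the projection onto this copy, serve as $B_1,B_2$.

Similarly, a space with the BAP that contains a complemented copy of its square is locally Cartesian.

**Lemma 4.2.** *Let $X$ be locally Cartesian with constant $C$. For each $n\in\mathbb N$ and each finite-dimensional subspace $F$, there are $A_1,\dots,A_n,B_1,\dots,B_n\in\mathscr F(X)$ of norm at most $C^n$ such that $B_jA_jx=x$ and $B_jA_ix=0$ for $x\in F$ and $i\ne j$.*

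*Proof.* The case $n=1$ is clear. Given such operators for $n$, apply the definition to $F+\sum_jA_j[F]$ to obtain $A_1',A_2',B_1',B_2'$. Then the operators
$$A_1'A_1,\dots,A_1'A_n,\ A_2'\qquad\text{and}\qquad B_1B_1',\dots,B_nB_1',\ B_2'$$
have the required properties for $n+1$. $\square$

*Proof of Theorem 1.1(i).* Suppose that $\pi$ is a non-zero singular homomorphism from $\mathscr K(X)$. For each $n\in\mathbb N$ and $S\in\mathscr F(X)$, fix operators $A_j(n,S)$ and $B_j(n,S)$, $1\le j\le n$, as in Lemma 4.2 for $F=S[X]$. Given a sequence $(T_n)$ in $\mathscr F(X)$, write $A_{j,n}=A_j(n,T_n)$, $B_{j,n}=B_j(n,T_n)$ and
$$r_n=1+\operatorname{rank}T_n+\sum_{j\le n}\operatorname{rank}B_{j,n}.$$
The number $\delta_n$ in (3.1) depends only on $T_1,\dots,T_{n-1}$. By Lemma 3.4 we can therefore choose $(T_n)$ so that
$$\|T_n\|\le\delta_n^2n^{-2}C^{-2n}\qquad\text{and}\qquad\pi(T)\ne0,\quad\text{where }T=\sum_nT_n.$$

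Set $V_j=\sum_{n\ge j}\delta_nC^{-n}B_{j,n}$. Given scalars $(c_j)$, let $c_{j,n}=c_j$ if $|c_j|\le n$, and let $c_{j,n}=0$ otherwise. Define
$$W_n=\delta_n^{-1}C^n\Big(\sum_{i\le n}c_{i,n}A_{i,n}\Big)T_n\qquad\text{and}\qquad W=\sum_nW_n.$$
Then $\|W_n\|\le\delta_n$ and $\operatorname{rank}W_n\le r_n$. Moreover, $\delta_nC^{-n}B_{j,n}W_n=c_{j,n}T_n$ for $n\ge j$. As $c_{j,n}=c_j$ for all large $n$, Lemma 3.3 gives
$$\pi(V_jW)=\pi\Big(\sum_{n\ge j}c_{j,n}T_n\Big)=c_j\pi(T)\qquad(j\in\mathbb N).$$
By Lemma 3.1, $\pi(T)=0$, a contradiction. $\square$

## 5. The proof of Theorem 1.1(ii)

Let $X$ have the BAP with constant $C$, and let $\pi$ be a non-zero singular homomorphism from $\mathscr K(X)$. The space $X$ may have no unconditional structure, so we cannot simply restrict $\pi$ to a copy of $c_0$. We shall use Lemma 3.3 to build a module of scalar sequences instead.

For each $S\in\mathscr F(X)$, fix $R(S)\in\mathscr F(X)$ with $R(S)S=S$ and $\|R(S)\|\le C$. Given $(T_n)$, write $R_n=R(T_n)$ and $r_n=1+\operatorname{rank}R_n$, and define $\delta=(\delta_n)$ by (3.1). Note that $\operatorname{rank}T_n\le r_n$. Put $\epsilon_n=\delta_n^{n^3}$. By Lemma 3.4 we may choose $(T_n)$ so that $\|T_n\|\le\delta_n\epsilon_n$ and $\pi(\sum_nT_n)\ne0$.

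Consider
$$Y=\{y\in\mathbb C^{\mathbb N}:\ \epsilon_n|y_n|^k\to0\text{ as }n\to\infty,\text{ for every }k\in\mathbb N\}.$$
This is an algebra under pointwise operations. It contains every sequence that is dominated in modulus by one of its elements, and it contains $(\delta_n^{-n^2})$. For scalar sequences $x=O(\delta)$ and $y\in Y$, define
$$\beta(x)=\pi\Big(\sum_nx_nR_n\Big)\qquad\text{and}\qquad\tau(y)=\pi\Big(\sum_ny_nT_n\Big).$$
The map $\tau$ is linear, non-zero, and vanishes on finitely supported sequences. Lemma 3.3 shows that
$$\beta(x)\tau(y)=\tau(xy).\tag{5.1}$$

Every element in the range of $\pi$ is quasinilpotent. Indeed, $\pi(S)=\pi(S-F)$ for $F\in\mathscr F(X)$, and homomorphisms do not increase the spectral radius. So the spectral radius of $\pi(S)$ is at most $\inf_F\|S-F\|=0$.

**Lemma 5.1.** *There are a free ultrafilter $\mathcal U$ on $\mathbb N$, a set $A_0\subseteq\mathbb N$ and a sequence $w\in Y$ supported in $A_0$ such that $\tau(w)\ne0$ and*
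$$\tau(1_Ay)=\tau(y)\qquad(A\in\mathcal U,\ y\in Y\text{ supported in }A_0).\tag{5.2}$$

*Proof.* Let $\mathcal J$ consist of the sets $A\subseteq\mathbb N$ such that $\tau$ vanishes on every $y\in Y$ supported in $A$. This is a proper ideal of sets which contains the finite sets.

Suppose that there are disjoint sets $A_1,A_2,\ldots\notin\mathcal J$. Choose $y^j\in Y$ supported in $A_j$ with $\tau(y^j)\ne0$. Given scalars $(c_j)$, set $z^j=c_j\delta^{-1}y^j\in Y$, and choose $N_j$ such that $\epsilon_n|z_n^j|^j\le1$ for $n\ge N_j$. Let
$$z=\sum_j1_{[N_j,\infty)}z^j,$$
where the summands have disjoint supports. For fixed $k$, we have $\epsilon_n|z_n|^k\le\epsilon_n^{1/2}$ whenever $n\in A_j$ with $j\ge2k$. Only finitely many other $j$ remain, so $z\in Y$. By (5.1),
$$\beta(\delta1_{A_j})\tau(z)=c_j\tau(y^j)\qquad(j\in\mathbb N),$$
which contradicts Lemma 3.1.

Hence some $A_0\notin\mathcal J$ cannot be split into two sets outside $\mathcal J$. Take $\mathcal U=\{A:A_0\setminus A\in\mathcal J\}$, and let $w$ witness that $A_0\notin\mathcal J$. $\square$

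The remaining step adapts Woodin's idea of encoding divisibility by the norms of powers [DW, Chapter 3].

*Proof of Theorem 1.1(ii).* For $f\in\prod_n\{1,\dots,n\}$ and $k\in\mathbb N$, define $w^{f,k}\in Y$ by
$$w^{f,k}_n=\delta_n^{kf(n)-n^2}w_n.$$
The sequence $x_n=\delta_n^{n^2-kf(n)}$ is $O(\delta)$, and $xw^{f,k}=w$. Thus $\tau(w^{f,k})\ne0$ by (5.1). We may therefore define
$$\phi_f(k)=\frac{\|\tau(w^{\mathbf1,k})\|}{\|\tau(w^{f,k})\|},$$
where $\mathbf1$ is the constant function. By (5.2), $\phi_f$ depends only on the class of $f$ modulo $\mathcal U$.

Suppose that $A=\{n:f(n)<g(n)\}\in\mathcal U$, and now set $x=1_A\delta^{g-f}$. Then $x=O(\delta)$ and $x^kw^{f,k}=1_Aw^{g,k}$. By (5.1) and (5.2),
$$\tau(w^{g,k})=\beta(x)^k\tau(w^{f,k}).$$
Since $\beta(x)$ is quasinilpotent,
$$\frac{\phi_f(k)}{\phi_g(k)}\le\|\beta(x)^k\|\to0\qquad(k\to\infty).$$
The class of $\mathbf1$ is the least element and $\phi_{\mathbf1}=1$, so each $\phi_f$ is eventually at least $1$. It follows that $\lceil\phi_g(k)\rceil-\lceil\phi_f(k)\rceil\to\infty$ whenever $f<_{\mathcal U}g$. The map $[f]\mapsto\lceil\phi_f\rceil$ therefore witnesses Woodin's condition. $\square$

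## 6. Finite-dimensional spaces on which every operator is almost diagonal

Random spaces with few operators go back to Gluskin [Gl]. Mankiewicz [Ma] used them to make normalized traces asymptotically multiplicative on an algebra $\mathscr B(X)$. We need a uniform estimate of a similar kind for spaces with an unconditional basis, and we obtain it from a random family of sets.

Let $G$ be a graph without loops on $\{1,\dots,n\}$. Call two subsets $H$ and $H'$, possibly equal, *$G$-linked* if there are distinct $i_1,\dots,i_5\in H$ and distinct $i'_1,\dots,i'_5\in H'$ such that $i_t$ is adjacent to $i_t'$ for each $t$.

**Lemma 6.1.** *Let $s\ge16$ and $D$ be natural numbers, and let $\epsilon>0$. For all large $n$, there is a family $\mathcal H$ of $N=n^2$ subsets of $\{1,\dots,n\}$, each of size $s$, such that:*

(a) *every point belongs to at least $Ns/(2n)$ members of $\mathcal H$;*

(b) *for every graph $G$ of maximum degree at most $D$, at most $\epsilon N$ members of $\mathcal H$ are $G$-linked to a member of $\mathcal H$.*

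*Proof.* Choose $H_1,\dots,H_N$ independently and uniformly among the sets of size $s$. The number of them containing a given point has mean $sn$ and variance at most $sn$. By Chebyshev's inequality, (a) fails with probability at most $4/s\le1/4$.

A given set of size $t$ lies in $H_j$ with probability at most $(s/n)^t$. Hence, outside an event of probability at most $N^2s^5(s/n)^5=O(1/n)$, no two of the $H_j$ have five points in common.

Fix $G$, and call $j$ *exceptional* if $H_j$ is $G$-linked to $H_l$ for some $l\le j$. In that case $H_j$ contains an edge of $G$, or five of the at most $sD$ neighbours of some $H_l$ with $l<j$. Conditionally on $H_1,\dots,H_{j-1}$, this has probability at most
$$nD(s/n)^2+N(sD)^5(s/n)^5\le c/n,$$
where $c$ depends only on $s$ and $D$.

Set $\epsilon'=\epsilon/(1+(sD)^5)$. There are at most $(n+1)^{Dn}$ graphs to consider. The probability that one of them has at least $\epsilon'N$ exceptional indices is therefore at most
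$$(n+1)^{Dn}\,2^N(c/n)^{\epsilon'N},$$
which tends to $0$.

For large $n$, we can thus choose the sets so that all three bad events are avoided. Since no two members share five points, each member is $G$-linked to at most $(sD)^5$ members. In every linked pair, the larger index is exceptional. So at most $(1+(sD)^5)\epsilon'N=\epsilon N$ members occur in linked pairs. $\square$

For a Banach space $Y$, let $c_m(Y)$ be its cotype $2$ constant on $m$ vectors. This is the least $c$ such that
$$\sum_{i\le m}\|y_i\|^2\le c^2\,\mathbb E\Big\|\sum_{i\le m}\sigma_iy_i\Big\|^2\qquad(y_1,\dots,y_m\in Y),$$
where the $\sigma_i$ are independent random signs. We write $T_{ij}=\langle Te_j,e_i^*\rangle$ for matrix coefficients.

**Proposition 6.2.** *Let $K\ge2$ and $0<\theta\le1/2$. There are $n,s\in\mathbb N$ and a normed space $E=(\mathbb C^n,\|\cdot\|_E)$ with the following properties.*

(a) *The unit vector basis is normalized and $1$-unconditional, and $\|\frac{x+y}2\|_E^4+\|\frac{x-y}2\|_E^4\le1$ for $x,y$ in the unit ball.*

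(b) *$c_m(E)\le\min\{K,m^{\theta/2}\}$ for every $m\in\mathbb N$.*

(c) *For every Banach space $Y$ and every operator $A\colon E\to Y$,*
$$\frac1n\sum_i\|Ae_i\|^2\le\frac{2c_s(Y)^2\|A\|^2}{K^2}.$$

(d) *For every $T\in\mathscr B(E)$,*
$$\frac1n\sum_{i\ne j}|T_{ij}|^2\le\frac{16\|T\|^2}{K^2}.$$

*Proof.* Set $L=K^{1/\theta}$ and take an integer $s\ge81K^4L^2$. Choose $n$ and $\mathcal H$ by Lemma 6.1, with $D=\lceil2K^2s^4\rceil$ and $\epsilon=K^{-4}$. By Lemma 6.1(a), non-negative numbers $a_i$ satisfy
$$\frac1n\sum_ia_i\le\frac2N\sum_{H\in\mathcal H}\frac1s\sum_{i\in H}a_i.\tag{6.1}$$

Let $M$ be $\mathbb C^n$ with the norm
$$\|x\|_M=\max\Big\{\|x\|_2,\ \frac L{\sqrt s}\max_{H\in\mathcal H}\sum_{i\in H}|x_i|\Big\}.$$
Define $E$ to be the complex interpolation space $[\ell_2^n,M^*]_\theta$, so that $E^*=[\ell_2^n,M]_\theta$. We use the standard facts about interpolation in [BL, Chapters 4 and 5]. Since $\|x\|_2\le\|x\|_M\le L\|x\|_2$, we have
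$$K^{-1}\|x\|_2\le\|x\|_E\le\|x\|_2\qquad\text{and}\qquad\|x\|_{E^*}\le\|x\|_2^{1-\theta}\|x\|_M^\theta.\tag{6.2}$$
If $H\in\mathcal H$ and $u=s^{-1/2}\sum_{i\in H}\sigma_ie_i$ for some signs $\sigma_i$, then $\|u\|_2=1$ and $\|u\|_{M^*}\le1/L$. Hence
$$\|u\|_E\le1/K.\tag{6.3}$$

(a) Unconditionality is preserved by interpolation. Since $\|e_i\|_M=1$, (6.2) shows that the basis is normalized. The map $(x,y)\mapsto(x+y,x-y)$ has norm $\sqrt2$ on $\ell_2^2(\ell_2^n)$, and norm $1$ from $\ell_1^2(M^*)$ to $\ell_\infty^2(M^*)$. It therefore has norm at most $2^{1/r}$ from $\ell_{r'}^2(E)$ to $\ell_r^2(E)$, where $r=2/(1-\theta)\le4$ and $r'$ is the conjugate exponent. This gives the stated inequality with exponent $r$, and hence with exponent $4$.

(b) The bound $K$ follows from (6.2). The type $2$ constants on $m$ vectors of $\ell_2^n$ and $M$ are at most $1$ and $\sqrt m$, respectively. So that of $E^*$ is at most $m^{\theta/2}$, and it dominates $c_m(E)$ by duality.

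(c) By (6.3), $\frac1s\sum_{i\in H}\|Ae_i\|^2\le c_s(Y)^2\|A\|^2/K^2$ for each $H\in\mathcal H$. Apply (6.1).

(d) Removing the diagonal of $T$ at most doubles its norm. It thus suffices to prove that $\frac1n\sum_j\|Te_j\|_2^2\le4/K^2$ when $T$ has zero diagonal and $\|T\|\le1$.

By (6.2), such a $T$ has norm at most $K$ on $\ell_2^n$. In particular, each of its rows and columns has $\ell_2$-norm at most $K$. Call an entry *large* if its modulus is at least $s^{-2}$. Join $i$ and $j$ if $T_{ij}$ or $T_{ji}$ is large. The resulting graph $G$ has no loops and has maximum degree at most $D$.

Suppose that $H\in\mathcal H$ is not $G$-linked to any member of $\mathcal H$, and let $H'\in\mathcal H$. In the submatrix $(T_{ij})_{i\in H',j\in H}$, choose a maximal set of large entries lying in distinct rows and distinct columns. It has at most four elements, so four rows and four columns cover all the large entries. Each row or column of the submatrix has $\ell_1$-norm at most $K\sqrt s$. Hence
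$$\sum_{i\in H',\,j\in H}|T_{ij}|\le1+8K\sqrt s\le9K\sqrt s.$$

Let $u=s^{-1/2}\sum_{j\in H}\sigma_je_j$ and $y=Tu$. Then
$$\frac L{\sqrt s}\sum_{i\in H'}|y_i|\le\frac{9KL}{\sqrt s}\le\frac1K\qquad(H'\in\mathcal H).$$
If $\|y\|_2>1/K$, it follows that $\|\bar y\|_M=\|y\|_2$. Then (6.2) and (6.3) give
$$\|y\|_2^2\le\|y\|_E\|\bar y\|_{E^*}\le\|y\|_2/K,$$
a contradiction. So $\|Tu\|_2\le1/K$. Averaging over the signs yields $\frac1s\sum_{j\in H}\|Te_j\|_2^2\le K^{-2}$.

For the remaining members of $\mathcal H$, of which there are at most $K^{-4}N$, the same average is at most $K^2$. The conclusion now follows from (6.1). $\square$

## 7. The proof of Theorem 1.1(iii)

Set $K_k=2^{k^3}$ for $k\ge0$. For $k\ge1$, choose $\theta_k$ and $(E_k,n_k,s_k)$ recursively as follows. First take $\theta_k\in(0,1/2]$ such that $s_j^{\theta_k/2}\le2$ for all $j<k$. Then apply Proposition 6.2 with $K=K_k$ and $\theta=\theta_k$. By Proposition 6.2(b),
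$$c_{s_k}(E_j)\le2K_{k-1}\qquad(j\ne k).\tag{7.1}$$

For $q\in\{1,2\}$, let
$$Z_q=\Big(\bigoplus_{k\in\mathbb N}E_k\Big)_{\ell_q}.$$
Concatenating the bases of the $E_k$ gives a normalized, $1$-unconditional basis $(e_i)$ of $Z_q$. Let $I_k$ be the set of indices belonging to $E_k$, and let $Q_k$ be the coordinate projection onto $E_k$.

**Proposition 7.1.** *Assume CH, and let $q\in\{1,2\}$. There is a homomorphism $\psi$ from $\mathscr B(Z_q)$ into a commutative Banach algebra such that $\psi(T)$ depends only on the diagonal of $T$, and*
$$\psi(Q_k)=0\quad(k\in\mathbb N),\qquad\psi\Big(\sum_k2^{-k}Q_k\Big)\ne0.$$

*Proof.* Let $S,T\in\mathscr B(Z_q)$ have norm at most $1$, and set $\Delta_i=(ST)_{ii}-S_{ii}T_{ii}$. For $i\in I_k$,
$$|\Delta_i|\le\sum_{j\in I_k\setminus\{i\}}|S_{ij}T_{ji}|+\|(I-Q_k)Te_i\|.$$
By Proposition 6.2(d) and the Cauchy–Schwarz inequality, the average of the first term over $i\in I_k$ is at most $16/K_k^2$.

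For the second term, note that $c_m$ of an $\ell_q$-sum is at most an absolute constant times the supremum of $c_m$ over the summands. This is immediate for $q=2$, and it follows from the inequalities of Minkowski and Kahane for $q=1$. Hence $c_{s_k}(\ker Q_k)=O(K_{k-1})$ by (7.1). Applying Proposition 6.2(c) to $(I-Q_k)T|_{E_k}$, we conclude that
$$\frac1{n_k}\sum_{i\in I_k}|\Delta_i|=O(K_{k-1}/K_k)=O(2^{-3k^2+3k}).$$
By Markov's inequality, the proportion of $i\in I_k$ for which $|\Delta_i|>2^{-k^2}$ tends to $0$.

The sets $A\subseteq\mathbb N$ with $|A\cap I_k|/n_k\to1$ form a filter containing the cofinite sets. Extend it to an ultrafilter $\mathcal V$. Set $w_i=2^{-k}$ for $i\in I_k$, and define
$$P=\Big\{x\in\ell_\infty:\ \lim_{\mathcal V}\frac{x_i}{w_i^m}=0\text{ for every }m\in\mathbb N\Big\}.$$
This is an ideal which contains all finitely supported sequences. A bounded sequence lies outside $P$ precisely when its modulus dominates some power of $w$ on a set in $\mathcal V$. So $P$ is prime and $w\notin P$. It is not maximal, because it is properly contained in the ideal $\{x:\lim_{\mathcal V}x_i=0\}$.

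The estimate above shows that $(\Delta_i)\in P$ for all $S$ and $T$. By Theorem 2.5, there is a homomorphism $\rho$ from $\ell_\infty$ into a commutative Banach algebra with kernel $P$. Then $\psi(T)=\rho((T_{ii})_i)$ has the required properties. $\square$

*Proof of Theorem 1.1(iii).* Take $Z=Z_2$. By Proposition 6.2(a), the spaces $E_k$ have a common modulus of convexity, so $Z$ is uniformly convex by Day's theorem [Day]. The series $\sum_k2^{-k}Q_k$ converges in $\mathscr K(Z)$. The homomorphism $\psi$ vanishes on its partial sums but not on its sum, so it is discontinuous on $\mathscr K(Z)$. $\square$

## 8. Consequences for the algebra of bounded operators

*Proof of Corollary 1.2(i).* The forward implication is clear. Conversely, let $\varphi\colon\mathscr B(X)\to\mathscr C$ be a homomorphism; we may suppose that it has dense range. By Theorem 1.1, $\varphi$ is continuous on $\mathscr K(X)$. Let $J$ be the closure of $\varphi[\mathscr K(X)]$, which is an ideal of $\mathscr C$. The induced homomorphism from the Calkin algebra into $\mathscr C/J$ is continuous by hypothesis, so $\mathfrak S(\varphi)\subseteq J$.

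Let $(R_\alpha)$ be a bounded left approximate identity for $\mathscr K(X)$. Then $(\varphi(R_\alpha))$ is one for $J$. If $b=\lim_n\varphi(T_n)$ with $T_n\to0$, then
$$\varphi(R_\alpha)b=\lim_n\varphi(R_\alpha T_n)=0$$
for every $\alpha$. Hence $b=0$, and $\varphi$ is continuous. $\square$

*Proof of Corollary 1.2(ii).* The spaces named in the statement have finite-dimensional Calkin algebras and duals isomorphic to $\ell_1$ [AH, Ta, KL], so they are $\mathscr L_\infty$-spaces. By Example 4.1 and part (i), every homomorphism from $\mathscr B(X)$ is continuous. Thus $\mathscr B(X)$ has a unique algebra norm. Every non-zero closed ideal contains $\overline{\mathscr F(X)}=\mathscr K(X)$, so all other quotients are finite-dimensional. $\square$

The last part requires the following case of a construction of Zisimopoulou [Zi, Theorem 1.1 and Section 3], which is also the basis of [MPZ]. It is used nowhere else in this paper.

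**Theorem 8.1** (Zisimopoulou). *For every sequence $(X_k)$ of finite-dimensional real Banach spaces, there is a real Banach space with a shrinking finite-dimensional decomposition such that its dual is isomorphic to $(\bigoplus_kX_k^*)_{\ell_1}\oplus\ell_1$, and every operator on it is a scalar multiple of the identity plus a compact operator.*

The remainder is described in [Zi] as "horizontally compact". For a shrinking finite-dimensional decomposition, this is the same as compact [KL, Lemma 2.1].

*Proof of Corollary 1.2(iii).* Apply Theorem 8.1 with $X_k^*$ equal to the space of real vectors in $E_k$, and let $X$ be the complexification of the resulting space. Then $X$ has the BAP and the scalar-plus-compact property. Since $Z_1$ contains a complemented copy of $\ell_1$, we have $X^*\cong Z_1\oplus\ell_1\cong Z_1$. We identify $X^*$ with $Z_1$ through this isomorphism.

If Woodin's condition fails, then $\mathscr B(X)$ has a unique algebra norm by part (i).

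Now assume CH, and take $\psi$ from Proposition 7.1 with $q=1$. Its range is commutative, so $T\mapsto\psi(T^*)$ is a homomorphism from $\mathscr B(X)$. By the principle of local reflexivity, there is a bounded sequence $(T_k)$ in $\mathscr F(X)$ such that $T_k^*$ is a projection onto $E_k$; see [JRZ, §3]. The operators $T_k^*$ and $Q_k$ have the same diagonal. Our homomorphism therefore vanishes on each $T_k$, but not on $\sum_k2^{-k}T_k$. It is discontinuous, so $\mathscr B(X)$ has inequivalent algebra norms. $\square$

**Remark 8.2.** Two questions remain open. First, Theorem 1.1(ii) uses the failure of Woodin's condition. We do not know whether continuity of all homomorphisms from $c_0$ would suffice. It does when $X$ has an unconditional basis: every singular homomorphism then vanishes on the compact diagonal operators, and by Cohen's theorem every compact operator is a product of one of these and another compact operator. Second, we have not characterized, under CH, the spaces $X$ with the BAP for which $\mathscr K(X)$ has a unique algebra norm.
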